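# Incremental $k$-Min-Sum-Radii Without Extra Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $k$-min-sum-radii problem ($k$-MSR) in the incremental model of Charikar, Chekuri, Feder and Motwani. Points of a metric space arrive one by one, at most $k$ clusters may exist at any time, and clusters can be merged but never split.

For $k$-center, a constant competitive ratio in this model has been known since 1997. For $k$-MSR, Charikar and Panigrahy obtained a constant ratio in 2001, but only by using $O(k)$ clusters. We show that the extra clusters are unnecessary. Our deterministic algorithm is $O(1)$-competitive, keeps at most $k$ clusters, stores $O(k)$ points and runs in polynomial time.

The guarantee holds with one absolute constant for every $\ell_p$-norm of the radii or diameters, and more generally for every Orlicz norm. It cannot be extended to all symmetric norms. For these we give an upper bound of $O(\log k)$ and a deterministic lower bound of $\Omega((\log k/\log\log k)^{1/3})$.

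## 1 Introduction

Many clustering objectives judge a partition into $k$ clusters by the radii of its parts. The *$k$-center* problem minimizes the largest radius, and the *$k$-min-sum-radii* problem ($k$-MSR) minimizes the sum of the radii. Replacing radii by diameters gives *$k$-min-sum-diameters* ($k$-MSD) and changes the optimum by a factor of at most two. The offline problems are well understood. In particular, $k$-MSR was recently shown to admit a PTAS [8].

In this paper, the input is revealed over time. In the *incremental* model of Charikar et al. [3], every arriving point joins a cluster or starts a new one, and clusters may be merged. After each step there must be at most $k$ clusters, and two points that have been put together stay together. The cost is compared, at all times, with the best $k$-clustering of the points seen so far.

The classical objectives behave very differently in this model. For $k$-center there is an $8$-competitive algorithm [3]. For $k$-median, every deterministic algorithm has ratio $\Omega(k)$ [4], and a constant ratio becomes possible with $O(k)$ clusters [6]. For $k$-MSR, Charikar and Panigrahy [4] achieve a constant ratio with $O(k)$ clusters. This leaves open whether $k$-MSR needs the extra clusters, as $k$-median does. We are not aware of any progress on this question since.

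The natural rule of merging the two closest clusters fails for sums. Let $k=2m+1$. Start with a point $z$ and $m$ pairs of diameter $0.9$, all far from each other. Then insert $m$ points at distance $1$ from $z$ and from one another. The rule merges all pairs and pays $0.9m$, while one cluster of cost $1$ around $z$ would have been enough.

| Objective | Previously | This paper (at most $k$ clusters) |
|---|---|---|
| maximum | $8$ [3] | – |
| sum | $O(1)$ with $O(k)$ clusters [4]; $O(k)$ with $k$ clusters* | $O(1)$; lower bound $4$ |
| $\ell_p$-norm | $O(k^{1/p})$* | $O(1)$, independent of $p$ |
| symmetric norm | $O(k)$* | $O(\log k)$; no constant in general |

*Table 1: Deterministic competitive ratios in the incremental model. Starred entries follow by running the $k$-center algorithm of [3].*

#### Our Results

All our algorithms are deterministic and keep at most $k$ clusters.

- We give a polynomial-time algorithm whose ratio is an absolute constant for every Orlicz norm of the radii or diameters (Theorem 3). This covers $k$-MSR, $k$-MSD, all $\ell_p$-norms and, up to a factor of two, the sum of the $\ell$ largest radii.
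- For every monotone symmetric norm, the ratio is $O(\log k)$ (Theorem 11).
- For $k$-MSD, we reduce the constant to $112+\varepsilon$ in polynomial time and to $36+\varepsilon$ in FPT time. For $k$-MSR, these bounds double (Theorem 12).
- No deterministic algorithm for $k$-MSR or $k$-MSD has a ratio below $4$ (Theorem 13). For some symmetric norms, none has a constant ratio (Theorem 14).

We have not optimized the constants, and the exact ratio for $k$-MSR remains open.

**Main Technical Contribution.** Our way of forming clusters resembles the FPT algorithm of Carta et al. [2] for fair $k$-MSR. It keeps covered points in the instance and discounts distances by the radii chosen so far. In each step, it either opens a new ball or lets an existing ball grow. At the end, it merges the connected components of overlapping balls. Growing and merging never separate two points, so both are legal in the incremental model.

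However, [2] decides between opening and growing by trying all possibilities, which an incremental algorithm cannot do. We make this decision with weights on the points. The weights form a solution to the dual linear program of [4], in which a cluster has a price $\lambda$. Raising $\lambda$ while working with components of tight balls is an idea of Buchem et al. [1]. Our new ingredient is a two-stage rule that keeps this process from overspending when points arrive online.

**More Insight into the Algorithm.** Suppose that we know a bound $b$ on the optimum. We keep the weight of every set of diameter $r\le b$ below roughly $\lambda+r$. A point may be a center if it can be given weight $\lambda$. If a full set prevents this, we merge the centers in that set, and the weight of the points that are no longer centers pays for the merge. When there are $k+1$ clusters, we raise $\lambda$.

This alone is not competitive. Many disjoint sets may be almost full, each with many centers. A single new point in each of them then triggers an expensive merge, although one such merge would have freed enough clusters.

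The remedy is that overspending leaves something behind. Once the non-centers carry weight of about $2b$, we double the allowance of every set to $\lambda+2r$. The non-center weight is so large that we never again need $k+1$ clusters, unless the optimum exceeds $b$. From then on, a set can only become full by receiving weight $r$ *after* the doubling. The total weight added after the doubling is $O(b)$, and it pays for all further merges.

**Related Work.** Offline, $k$-MSR has primal-dual algorithms with ratios $3.504+\varepsilon$ [4] and $3+\varepsilon$ [1], and the PTAS of Grandoni, Gupta and Yadav [8]. Rerunning such an algorithm after every insertion does not give an incremental algorithm, because the new solution may split old clusters.

Fotakis and Koutris [7] study an online variant that has opening costs instead of a bound $k$ and forbids merges. Henzinger, Leniowski and Mathieu [9] treat opening costs in a dynamic setting where the clustering may change freely. Our lower bound of $4$ embeds the online bidding problem and follows the standard argument for it [5].

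## 2 Getting Started

**Defining Incremental Clustering.** Distinct points $p_1,\dots,p_n$ of a metric space with distance $d$ arrive in this order. After the arrival of $p_t$, an *incremental algorithm* holds a partition of $P_t=\{p_1,\dots,p_t\}$ into at most $k$ clusters. Every cluster at time $t$ must be contained in a cluster at time $t+1$. Each cluster has a designated center among its points, and its *radius* is the largest distance from this center to a point of the cluster. We write $B(x,r)$ for the closed ball of radius $r$ around $x$.

Let $N$ be a monotone symmetric norm on $\mathbb R^k$. The *diameter cost* of a clustering is $N$ applied to the vector of its diameters, padded with zeros. The *radius cost* is defined likewise. An algorithm is *$c$-competitive* if its cost is at all times at most $c$ times the optimal cost for $P_t$.

We denote the optimal diameter cost for $P_t$ by $\mathrm{OPT}_t$. Removing points cannot increase this optimum. The optimal radius cost is at least $\mathrm{OPT}_t/2$, even if its centers may lie anywhere in the metric space.

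Our algorithms report assignments and merges as they happen, so they need not store the members of a cluster. Running times count distance and norm evaluations as one step. The ratio of the largest to the smallest distance is denoted by $\Gamma$.

**Orlicz Norms.** Let $\varphi\colon[0,\infty)\to[0,\infty)$ be convex and not identically zero, with $\varphi(0)=0$. Its *Orlicz norm* is
$$\|z\|_\varphi=\inf\Big\{b>0:\sum_i\varphi(|z_i|/b)\le1\Big\}.$$
For $z\ge0$, we have $\|z\|_\varphi\le b$ if and only if $\sum_i\varphi(z_i/b)\le 1$. By convexity, for $a\ge 1$,
$$\sum_i\varphi(z_i/b)\le a\quad\Longrightarrow\quad\|z\|_\varphi\le ab.\tag{1}$$
The choice $\varphi(t)=t^p$ gives the $\ell_p$-norm. For $\varphi(t)=\max\{0,t-1/\ell\}$, the sum of the $\ell$ largest entries of $z$ lies between $\|z\|_\varphi$ and $2\|z\|_\varphi$.

In Sections 2 and 3, we scale the norm so that $N(1,0,\dots,0)=1$.

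### 2.1 Guessing the Optimum Value

As in [3], we reduce to the case that a bound on the optimum is given.

**Definition 1.** A *budgeted algorithm with factor $c$* is an incremental algorithm that receives a number $b>0$ and may *abort* an insertion. It may do so only if the optimal diameter cost of the points given to it, including the current one, exceeds $b$. After every insertion that is not aborted, its cost is at most $cb$.

**Lemma 2.** *Let the cost be either the radius cost for $N$ or, if $N=\ell_1$, the diameter cost. A budgeted algorithm with factor $c$ yields an incremental algorithm of cost at most $4c\cdot\mathrm{OPT}_t$ at every time $t$. It starts the budgeted algorithm at most $2+\log_2\Gamma$ times.*

*Proof.* The first $k$ points stay singletons. When $p_{k+1}$ arrives, let $b$ be the smallest distance in $P_{k+1}$, so $b\le\mathrm{OPT}_{k+1}$.

A *phase* runs a fresh copy of the budgeted algorithm. The copy first receives the current centers, each representing its whole cluster, and then the arriving points. It cannot abort on the centers, since there are at most $k$ of them. If it aborts on a point $p$, we undo that insertion, double $b$, start a new phase and insert $p$ again. Clusters are never split in this process.

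An abort certifies that the optimum exceeds the current budget. Hence $b\le2\,\mathrm{OPT}_t$ always holds. This also bounds the number of phases, since $\mathrm{OPT}_t$ is at most the largest distance.

An actual cluster consists of a cluster $C$ of the current copy and the old clusters represented in $C$. Its radius is at most the radius of $C$ plus the largest radius of these old clusters. Its diameter is at most the diameter of $C$ plus the sum of their diameters. Every old cluster is represented in only one $C$. Thus, for either cost, a phase with budget $b$ adds at most $cb$. The total is at most $c(b+b/2+\dots)\le4c\cdot\mathrm{OPT}_t$. ∎

## 3 Algorithm for Incremental Clustering with $k$ Clusters

This section establishes the following theorem. Its proof is completed in Section 3.2. Sections 3.2.1 and 3.2.2 then treat arbitrary symmetric norms and the sum objective.

**Theorem 3.** *For every Orlicz norm and every $k$, there is a deterministic incremental algorithm with at most $k$ clusters that is $2^{15}$-competitive for both the radius cost and the diameter cost. It stores $O(k)$ points and has total running time $(n+\log\Gamma)\cdot\operatorname{poly}(k)$.*

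By Lemma 2, it suffices to design a budgeted algorithm. Ours has two parts. The first maintains weights and selects sets of points that trigger a merge. The second, called the *merging rule*, says which sets are examined and which clusters are united.

The first part has three parameters: an integer $h\ge k$, a number $\alpha\ge1$, and a non-decreasing function $f\colon[0,\infty)\to[0,\infty]$ with $f(0)=0$. The function $f$ encodes the norm and the budget. We call a partition into at most $k$ sets $O_i$ *cheap* if $\sum_i f(\operatorname{diam}O_i)\le1$. We use the following notation:

- $F(r)=\lceil h f(r)\rceil$ if $f(r)\le1$, and $F(r)=\infty$ otherwise.
- $g_1(r)=F(r/\alpha)$ and $g_2(r)=2F(r)+1$ are the *allowances* of the two stages. Both are non-decreasing, and $g_1\le g_2$.
- $T=2h+4k$ is the threshold at which the stage changes.

### 3.1 Selection of the Sets to Merge

The algorithm stores a set $S$ of *sites* with integer weights $w$, and an integer price $\lambda$. Initially, $S=\emptyset$ and $\lambda=1$. Points outside $S$ have weight zero, and $w(X)$ denotes the total weight of a set $X$.

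Every center is a site, and the other sites are called *retired*. A retired site keeps its weight and never becomes a center again. Let $W$ be the total weight and $D$ the total weight of the retired sites. Neither ever decreases. We are in *stage 1* while $D\le T$ and in *stage 2* afterwards. We write $g$ for the allowance of the current stage.

An arriving point is called the *newcomer* while its weight is raised for the first time (Line 3 below). A set $O\subseteq S$ is *relevant* for a center $q\in O$ if it contains another center, or if $q$ is the newcomer and $O\ne\{q\}$.

**Definition 4.** A *merging rule with stretch $\alpha$* specifies, in every state and for every center $q$, a family of *tests* $(X,r)$ with $X\subseteq S$ and an operation Merge$(X,r)$, such that:

- **(R1)** Every test satisfies $\operatorname{diam}X\le\alpha r$.
- **(R2)** For every set $O$ that is relevant for $q$, some test satisfies $O\subseteq X$ and $r\le\operatorname{diam}O$.
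- **(R3)** Merge$(X,r)$ unites several clusters, among them that of $q$. It keeps one of their centers other than $q$ and retires the rest. Afterwards, $X$ contains at most one center.

The rule may also *absorb* an arriving point, that is, add it to an existing cluster without making it a site.

```
Algorithm 1: Insert(p)
1  if the merging rule absorbs p then return
2  open the cluster {p} with center p; add p to S with w(p) = 0
3  Fill(p); if w(p) = 0 then remove p from S
4  while there are k+1 clusters and W ≤ kλ + T do
5      λ ← λ + 1
6      for every center q do Fill(q)
7  if W > kλ + T then abort

Procedure Fill(q)
8  while q is a center and w(q) < λ do
9      if some test (X,r) for q has w(X) ≥ λ + g(r) then Merge(X,r)
10     else w(q) ← w(q) + 1
```

We call one execution of Lines 5 and 6 a *round*. Whenever Line 4 is evaluated, every center has weight exactly $\lambda$. In a round, each center is therefore incremented at most once, and no new center appears. If an insertion ends without an abort, there are at most $k$ clusters.

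We first show that no set becomes too heavy.

**Lemma 5.** *At all times, every nonempty $O\subseteq S$ satisfies $w(O)\le\lambda+g(\operatorname{diam}O)+1$.*

*Proof.* Raising $\lambda$, changing the stage, and adding or removing a site of weight zero preserve the claim. It remains to consider an increment of some $q\in O$. There are three cases.

1. The set $O$ is relevant for $q$. Take the test $(X,r)$ from (R2). It did not trigger a merge, so $w(O)\le w(X)<\lambda+g(r)$ before the increment. By integrality, afterwards
$$w(O)\le\lambda+g(\operatorname{diam}O).\tag{2}$$
2. The set $O$ is not relevant and $q$ is the newcomer. Then $O=\{q\}$ and $w(O)\le\lambda$.
3. The set $O$ is not relevant and the increment happens in a round. By induction, (2) held directly after $\lambda$ was raised. Every earlier increment in $O$ during this round was applied to a center $q'\ne q$. Since $q$ was a center at that moment, $O$ was relevant for $q'$, and Case 1 shows that (2) still held afterwards. So (2) holds just before $q$ is incremented, and the claim follows. ∎

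This justifies Line 7.

**Lemma 6.** *If the inserted points have a cheap partition, then Algorithm 1 does not abort.*

*Proof.* Let $(O_i)$ be a cheap partition. Then $\sum_iF(\operatorname{diam}O_i)\le h+k$. Applying Lemma 5 to the sets $O_i\cap S$ and using $g\le g_2$ gives
$$W\le k\lambda+\sum_i\big(2F(\operatorname{diam}O_i)+2\big)\le k\lambda+2h+4k=k\lambda+T.\qquad∎$$

The next lemma shows that little weight is added in stage 2.

**Lemma 7.** *The price is only raised in stage 1, and $\lambda\le T+1$. After every insertion that is not aborted, the total weight added during stage 2 is at most $T+k$, and $|S|=O(h)$.*

*Proof.* When a round starts, there are $k+1$ centers of weight $\lambda$, so $W=(k+1)\lambda+D$. The condition in Line 4 gives $\lambda+D\le T$. This proves the first sentence, and it shows that every insertion terminates.

Next, $W\ge k(\lambda-1)$ holds at all times. It holds initially and directly after each raise, and $W$ never decreases. In stage 2 the price is constant. The total weight is thus at least $k\lambda-k$ when this stage begins, and at most $k\lambda+T$ after an insertion that is not aborted. The difference is at most $T+k$.

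Apart from the newcomer, every site has weight at least one. Just before stage 2 begins, there are at most $T$ retired sites and at most $k+1$ centers. At most $T+k$ sites of positive weight are added later. ∎

We can now pay for the merges. The merge that ends stage 1, if there is one, is called *critical*. The other merges of stage 1 are *early*, and the merges of stage 2 are *late*.

**Lemma 8.** *After every insertion that is not aborted, there are non-negative weight functions $u$ and $v$ on the inserted points, of total weight at most $T$ and $T+k$ respectively, such that every call Merge$(X,r)$ made so far satisfies:*

1. *$u(X)\ge h f(r/\alpha)$ if it is early;*
2. *$f(r/\alpha)\le1$ if it is critical;*
3. *$v(X)\ge h f(r)$ if it is late.*

*Proof.* Let $u$ be the weights of the sites that are retired just before the critical merge, and let $v$ be the weight added after that merge. If there was no critical merge, let $u$ be the weights of the currently retired sites and let $v=0$. The total of $u$ is at most $T$ by the definition of stage 1. The total of $v$ is bounded by Lemma 7.

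An early merge has $w(X)\ge\lambda+F(r/\alpha)$. By (R3), at most one center remains in $X$, and its weight is at most $\lambda$. The other sites of $X$ are retired, so $u(X)\ge F(r/\alpha)\ge hf(r/\alpha)$.

The critical merge is triggered in stage 1. Hence $F(r/\alpha)$ is finite, which means $f(r/\alpha)\le 1$.

A late merge has $w(X)\ge\lambda+2F(r)+1$, and in particular $F(r)$ is finite. Let $w_0$ be the weights just before the critical merge. The price has not changed since then. Lemma 5 for stage 1 and (R1) give
$$w_0(X)\le\lambda+F(\operatorname{diam}(X)/\alpha)+1\le\lambda+F(r)+1.$$
Therefore $v(X)\ge w(X)-w_0(X)\ge F(r)\ge hf(r)$. ∎

### 3.2 Forming the Clusters

For general norms, a long chain of merges must not make a cluster much larger than its largest merged set. We prevent this by letting one ball grow over its smaller neighbors.

**The Growing Rule.** Every center $x$ has a *scale* $s_x$, which is zero or of the form $2^j$ with $j\in\mathbb Z$. A new center has scale zero.

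- An arriving point $p$ is absorbed by the cluster of a center $x$ with $d(p,x)\le8s_x$, if there is one. In the language of [2], the discounted distance of $p$ to the balls $B(x,8s_x)$ is zero.
- The tests for $q$ are the pairs $(B(x,s)\cap S,\ s/4)$, where $x\ne q$ is a center and $s\ge d(x,q)$ is a power of two.
- Merging such a test sets $s_x\gets s$ and unites all clusters whose centers lie in $B(x,2s)$. The center of the union is $x$.

**Lemma 9.** *The growing rule is a merging rule with stretch $8$. At all times:*

1. *distinct centers $x,y$ satisfy $d(x,y)>2\max\{s_x,s_y\}$;*
2. *all sites in the cluster of $x$ lie in $B(x,4s_x)$, and all its points lie in $B(x,8s_x)$.*

*Proof.* Absorbing a point preserves both statements. So does opening a cluster at $p$, because then $d(p,x)>8s_x$ for every other center $x$.

Consider a merge with parameters $x$ and $s$. We have $s\ge d(x,q)>2s_x$, so the scale of $x$ increases. A center $y$ that is retired satisfies $2s_y<d(x,y)\le2s$. Scales are zero or powers of two, so $s_y\le s/2$. Its sites are therefore within distance $2s+4s_y\le4s$ of $x$, and its points are within distance $2s+8s_y\le 8s$. Every remaining center $y\neq x$ has $d(x,y)>2s$, and $d(x,y)>2s_y$ held before. This proves both statements.

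Property (R1) holds because $\operatorname{diam}B(x,s)\le 8\cdot s/4$. Property (R3) holds because all centers in $B(x,s)$ except $x$ are retired, including $q$.

For (R2), let $O$ be relevant for $q$ and let $\Delta=\operatorname{diam}O>0$. If $O$ contains a center $x\ne q$, then $O\subseteq B(x,\Delta)$. Otherwise, $q$ is the newcomer and $O$ contains a site $z$ from the cluster of some center $x\ne q$. Since $q$ was not absorbed,
$$\Delta\ge d(q,x)-d(x,z)>8s_x-4s_x\ge d(x,z).$$
In both cases $O\subseteq B(x,2\Delta)$. The power of two $s\in[2\Delta,4\Delta)$ gives the required test. ∎

The separation of the centers ensures that different clusters are paid for by different weights.

**Lemma 10.** *Run Algorithm 1 with the growing rule, $\alpha=8$ and $h=k$. After every insertion that is not aborted, the radii $R_x$ of the clusters satisfy $\sum_x f(R_x/256)\le14$.*

*Proof.* By Lemma 9, $R_x/256\le s_x/32$. For every center with $s_x>0$, consider the merge $(X_x,s_x/4)$ that set its current scale. The sets $X_x\subseteq B(x,s_x)$ are pairwise disjoint by Lemma 9.

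At most one of these merges is critical, and it has $f(s_x/32)\le1$. For all others, Lemma 8 and the monotonicity of $f$ give $f(s_x/32)\le(u(X_x)+v(X_x))/h$. Since $T=6k$, the sum is at most $1+(2T+k)/k=14$. ∎

*Proof of Theorem 3.* For budget $b$, set $f(r)=\varphi(r/b)$. A partition is cheap exactly if its diameter cost is at most $b$. By Lemma 6, the algorithm aborts only when Definition 1 allows it. By Lemma 10 and (1), its radius cost is at most $14\cdot256\,b=3584\,b$.

Lemma 2 now gives an incremental algorithm with radius cost at most $14336\cdot\mathrm{OPT}_t$. Its diameter cost is at most twice its radius cost, and the optimal radius cost is at least $\mathrm{OPT}_t/2$. Both ratios are thus at most $28672<2^{15}$.

By Lemma 7, a phase has $O(k)$ sites and $O(k)$ rounds, and $\lambda=O(k)$. Since $g$ is non-decreasing, Line 9 only has to try, for each center $x\neq q$ and site $z$, the smallest power of two that is at least $\max\{d(x,q),d(x,z)\}$. Every insertion therefore takes $\operatorname{poly}(k)$ time. Each phase repeats at most $k+1$ insertions. ∎

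#### 3.2.1 Arbitrary Symmetric Norms

Lemmas 6 and 10 do not need $f$ to be convex. We can therefore handle any symmetric norm through a step function.

**Theorem 11.** *For every monotone symmetric norm and every $k\ge2$, there is a deterministic $O(\log k)$-competitive incremental algorithm with at most $k$ clusters for the radius cost and the diameter cost.*

*Proof.* Let $J=\lfloor\log_2k\rfloor$. For $0\le j\le J$, choose $\tau_j$ such that the vector with $2^j$ entries $\tau_j$ and all other entries zero has norm $b$. Then $\tau_0\ge\dots\ge\tau_J$. Set $f(r)=\infty$ for $r>\tau_0$, and otherwise
$$f(r)=\frac1J\sum_{1\le j\le J:\ r>\tau_j}2^{-j}.$$
For a vector $z\ge0$, let $n_j$ be the number of entries above $\tau_j$. If $N(z)\le b$, then $n_j<2^j$ for all $j$, and so $\sum_if(z_i)\le1$. By Lemma 6, all aborts are justified.

Conversely, suppose $\sum_if(z_i)\le14$. Then $n_0=0$ and $\sum_{j\ge1}n_j2^{-j}\le14J$. The entries in $(\tau_j,\tau_{j-1}]$ can be split into at most $\lceil n_j/2^{j-1}\rceil$ groups of norm at most $b$. The entries that are at most $\tau_J$ can be split into two such groups. Hence $N(z)\le(29J+2)b$.

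By Lemma 10, we obtain a budgeted algorithm with factor $256(29J+2)$. We conclude as in the proof of Theorem 3. ∎

#### 3.2.2 Sum of Radii and Sum of Diameters

For sums, chains of merges are harmless, because a connected component costs no more than its parts together. As in [1, 2], we can take components as clusters, which gives much smaller constants.

**The Component Rule.** No point is absorbed. For $\alpha=1$, the tests for $q$ are the pairs $(X,\operatorname{diam}X)$ with $X$ relevant for $q$. For $\alpha=2$, they are the pairs $(B(q,r)\cap S,r)$, where $r$ is the distance from $q$ to a site and the set is relevant for $q$. Merge$(X,r)$ unites all clusters that meet $X$ and keeps one of their centers other than $q$.

Property (R1) is immediate. Property (R2) is immediate for $\alpha=1$, and for $\alpha=2$ we take $r=\max_{z\in O}d(q,z)$. A relevant set meets a cluster other than that of $q$, so (R3) holds as well.

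**Theorem 12.** *Let $0<\varepsilon\le1$. Incremental $k$-MSD has deterministic algorithms with at most $k$ clusters and $O(k/\varepsilon)$ stored points that are*

- *$(112+\varepsilon)$-competitive in time $(n+\log\Gamma)\cdot\operatorname{poly}(k/\varepsilon)$, and*
- *$(36+\varepsilon)$-competitive in time $(n+\log\Gamma)\cdot2^{O(k/\varepsilon)}$.*

*For $k$-MSR, their ratios are at most twice as large.*

*Proof.* Use the component rule with $f(r)=r/b$ and $h=\lceil208k/\varepsilon\rceil$. Aborts are justified by Lemma 6. By (R1) and Lemma 8, a merged set $X$ satisfies
$$\operatorname{diam}X\le\begin{cases}\alpha^2b\,u(X)/h&\text{if the merge is early,}\\ \alpha^2b&\text{if it is critical,}\\ \alpha b\,v(X)/h&\text{if it is late.}\end{cases}$$

Any two points of a cluster are linked by a chain of merged sets inside the cluster, in which consecutive sets intersect. In each cluster with at least two points, fix a shortest chain between two points of maximum distance. The diameter of the cluster is at most the sum of the diameters along this chain.

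Non-consecutive sets of a shortest chain are disjoint. So every point lies in at most two sets of the fixed chains, and the critical set is used at most once. The sum of all cluster diameters is therefore at most
$$b\Big(2\alpha^2\frac Th+\alpha^2+2\alpha\frac{T+k}h\Big)\le b\Big(5\alpha^2+4\alpha+\frac{52k}{h}\Big).$$
Lemma 2 gives the ratio $20\alpha^2+16\alpha+\varepsilon$. This is $112+\varepsilon$ for $\alpha=2$ and $36+\varepsilon$ for $\alpha=1$.

By Lemma 7 there are $O(h)$ sites and $\lambda=O(h)$. Line 9 examines $O(h)$ tests for $\alpha=2$ and $2^{O(h)}$ tests for $\alpha=1$, which gives the running times. For $k$-MSR, each radius is at most the corresponding diameter, and the optimum is at least $\mathrm{OPT}_t/2$. ∎

## 4 Lower Bounds

The bounds in this section hold regardless of running time and memory. Both use ultrametrics. There the radius of a cluster equals its diameter, and no center outside the cluster does better. The bounds thus apply to both costs.

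### 4.1 The Sum Objective

**Theorem 13.** *For every $c<4$, there is a $k$ for which no deterministic incremental algorithm for $k$-MSR or $k$-MSD is $c$-competitive.*

*Proof.* Let $M$ be large. We first present groups $G_1,\dots,G_M$, where $G_j$ consists of $2^{j-1}+1$ points at pairwise distance $j$. Let $k$ be their total size. Then we present isolated points. All distances not yet specified are $4M$.

Suppose that an algorithm is $c$-competitive. Call a group *used* if it contains a cluster with at least two points. After $2^{j-1}$ isolated points, where $j\le M$, the optimum is at most $j$, since it suffices to unite $G_j$. So the algorithm has no cluster of diameter $4M$. Merges inside $G_1,\dots,G_{j-1}$ save at most $2^{j-1}-1$ clusters, so some group of index at least $j$ is used. Used groups stay used, and the cost is at least the sum of their indices.

Set $a_0=0$. While $a_i<M$, let $a_{i+1}$ be the largest used index after $2^{a_i}$ isolated points. With $\sigma_i=a_1+\dots+a_i$, we get
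$$a_{i+1}>a_i\qquad\text{and}\qquad\sigma_{i+1}\le c(a_i+1).$$
In particular, $a_{i+1}\le4(a_i+1)$, so the length of the sequence tends to infinity with $M$.

Fix $c'\in(c,4)$. Since $a_i\ge i$, there is an index $i_0\ge2$, independent of $M$, with $\sigma_{i+1}\le c'(\sigma_i-\sigma_{i-1})$ for $i\ge i_0$. For such $i$, the ratios $\xi_i=\sigma_i/\sigma_{i-1}>1$ satisfy
$$\xi_{i+1}\le c'(1-1/\xi_i)\le\min\{c',\,c'\xi_i/4\}.$$
They drop below $1$ after a number of steps that is independent of $M$, a contradiction. ∎

### 4.2 Symmetric Norms

We construct a norm in which the clusters of one size cost about the same whether there are few or many of them. The adversary then forces the algorithm to keep clusters of many different sizes.

**Theorem 14.** *For infinitely many $k$, there is a monotone symmetric norm on $\mathbb R^k$ for which every deterministic incremental algorithm has ratio $\Omega((\log k/\log\log k)^{1/3})$.*

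*Proof.* Fix $m\ge2$. We use $L=2m^2$ *levels*. For $1\le a\le m^2$, level $a$ is *coarse* and level $m^2+a$ is its *fine partner*. Define
$$R=m^{2m+1},\quad A=16LR,\quad\rho_i=2^{-i},\quad\ell_i=A^i,\quad n_i=4L\ell_i,\quad k=Rn_L.$$
Then $\log k=\Theta(m^3\log m)$, so it suffices to prove a ratio of at least $m/6$. Let $\operatorname{top}_\ell(z)$ be the sum of the $\ell$ largest absolute entries of $z$, and set
$$N(z)=\sum_{i=1}^L\frac{\operatorname{top}_{\ell_i}(z)}{\ell_i\rho_i}.$$
Call level $i$ *occupied* if the algorithm has at least $\ell_i$ clusters of diameter at least $\rho_i$. Its cost is at least the number of occupied levels.

*Regions.* For a set $I$ of levels, a *region of type $I$* has $4k$ points. For each $i\in I$, it is partitioned into $n_i$ equally large *$i$-blocks*, and these partitions are nested. Two distinct points have distance $\rho_i$, where $i\in I$ is the largest level at which they share a block. If they share no block or lie in different regions, their distance is $mA$. A cluster of diameter $mA$ already has cost at least $m$.

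*The adversary.* Let $V_1=\{1,\dots,m^2\}$. In step $j=1,\dots,m$, present one region for every $U\subseteq V_j$ with $|U|<m$. Its type is
$$U\cup\{m^2+a:a\in V_j\setminus U\}.$$
Then let $U_j$ be the set of all $a\in V_j$ whose fine partner is occupied, and put $V_{j+1}=V_j\setminus U_j$.

The adversary stops as soon as the algorithm's cost reaches $m$. Until then $|U_j|<m$, so every $V_j$ is nonempty. At most $R$ regions are presented.

*The optimum is at most $6$.* During step $j$, pick $a\in V_j$. The type of every region presented so far contains $a$ or its fine partner. Cluster each region by its blocks at that level. This uses at most $Rn_L=k$ clusters. A vector with at most $Rn_i$ nonzero entries, each at most $\rho_i$, has norm at most
$$\sum_{i'\le i}\frac{\rho_i}{\rho_{i'}}+\sum_{i'>i}\frac{Rn_i\rho_i}{\ell_{i'}\rho_{i'}}\le2+4LR\sum_{t\ge1}(2/A)^t\le3.$$
The diameter vector is a sum of two such vectors.

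*The algorithm reaches cost $m$.* Suppose not. Then every cluster lies inside one region and has diameter $0$ or $\rho_i$ for a level $i$ in the type of that region.

Consider a region that has been presented completely. At most $k$ of its points are singletons. A cluster of diameter $\rho_i$ lies in one $i$-block. If level $i$ is unoccupied, such clusters therefore contain fewer than $\ell_i\cdot4k/n_i=k/L$ points of the region in total. This yields:

> (∗) At all times, more than half of the region lies in clusters of diameter $\rho_i$, where $i$ is an occupied level in its type.

Let $Z_j$ be the region presented in step $j$ for the set $U=U_j$. At the end of step $j$, no fine level in its type is occupied. By (∗), more than half of $Z_j$ then lies in clusters of diameter at least $\rho_{m^2}$. This remains true forever, because clusters are never split.

Now apply (∗) to $Z_j$ at the very end. The two majorities share a point, so some coarse level in the type of $Z_j$ is occupied. The coarse levels in this type are exactly those of $U_j$. The sets $U_1,\dots,U_m$ are disjoint, so at least $m$ levels are occupied at the end, a contradiction. ∎
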